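\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem{quest}{Question}

\newcommand{\ldim}{\operatorname{ldim}}
\newcommand{\bdim}{\operatorname{bdim}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}

\title{Partial linear extensions of the Boolean lattice:\\the local dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The local dimension of a poset is the least $d$ such that the poset is realized by partial linear extensions in which no element occurs more than $d$ times. For the lattice of all subsets of an $n$-element set it was known to lie between $\Omega(n/\log n)$ and $n$. We prove that it is at least $n/6$, which settles its order of growth. The proof resembles the argument by which Heldt, Knauer and Ueckerdt bound the bend-number of complete bipartite graphs. It also determines, up to a constant factor, the local dimension of any two layers at linear distance. Finally, we show that the Boolean dimension of the Boolean lattice is linear too. Hence dimension, local dimension and Boolean dimension agree up to constant factors on all finite distributive lattices.
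\end{abstract}

\section{Introduction}\label{sec:int}

Ueckerdt~\cite{Uec} introduced the \emph{local dimension} of posets as an order-theoretic counterpart of local covering numbers of graphs~\cite{KU}. A \emph{partial linear extension} (ple) of a finite poset $P$ is a linear extension of a subposet of $P$. A family of ples is a \emph{local realizer} if every element occurs in one of them and, whenever $x\not\leq y$ in $P$, one of them places $y$ below $x$. The local dimension $\ldim(P)$ is the least $d$ such that $P$ has a local realizer in which every element occurs at most $d$ times.

The \emph{Boolean lattice} $\B_n$ consists of all subsets of $[n]=\{1,\ldots,n\}$, ordered by inclusion. We write $\B_n(k,\ell)$ for its subposet on the sets of size $k$ or $\ell$. Kim, Martin, Masa\v{r}\'{\i}k, Shull, Smith, Uzzell and Wang~\cite{Kim} proved $\ldim(\B_n)=\Omega(n/\log n)$ and asked whether $\ldim(\B_n)=n$. The lower bound was raised to $(1-o(1))\,n/\log_2 n$ in~\cite{Dam,Lew}. Lewis~\cite{Lew} also showed that this is the asymptotic value of $\ldim(\B_n(1,\lfloor n/2\rfloor))$. More recently Hodor and Sordyl~\cite{HS} proved $\ldim(\B_n)<n$ for $n\geq4$. To our knowledge it has remained open whether $\ldim(\B_n)$ grows like $n$, like $n/\log n$, or like something in between.

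\subsubsection*{Comparing parameters}

Two older parameters also describe a poset by linear orders.
\begin{itemize}
 \item The \emph{dimension} $\dim(P)$ is the least number of linear extensions whose intersection is $P$, see~\cite{DM}. It is well known that $\dim(\B_n)=n$.
 \item The \emph{Boolean dimension} $\bdim(P)$ is the least number of linear orders on the elements of $P$ with the following property: for distinct $x$ and $y$, whether $x<y$ in $P$ depends only on which of the orders place $x$ below $y$. See~\cite{GNT,NP}.
\end{itemize}

Both $\ldim(P)$ and $\bdim(P)$ are at most $\dim(P)$, and both can be far smaller. For example, $\B_n(1,n-1)$ has dimension $n$ but bounded local and Boolean dimension. Neither of the two parameters is bounded by a function of the other~\cite{TW}. Bria\'nski, Hodor, La, Micek and Rzepka~\cite{Bri} showed that $\bdim(\B_n)$ lies between $\Omega(n/\log n)$ and $\lceil 5n/6\rceil$. So the same logarithmic gap was left for Boolean dimension. Table~\ref{tab:results} summarizes the situation.

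\begin{table}[htb]
 \centering
 \begin{tabular}{l|lr|lr|c}
  & \multicolumn{2}{c|}{earlier lower bound} & \multicolumn{2}{c|}{new lower bound} & order \\
 \hline
 $\ldim(\B_n)$ & $\Omega(n/\log n)$ & \cite{Kim,Dam,Lew} & $n/6$ & Thm.~\ref{thm:main} & $\Theta(n)$ \\
 $\bdim(\B_n)$ & $\Omega(n/\log n)$ & \cite{Bri} & $(n-1)/50$ & Thm.~\ref{thm:bdim} & $\Theta(n)$
 \end{tabular}
 \caption{Local and Boolean dimension of the Boolean lattice.}
 \label{tab:results}
\end{table}

The argument for the local dimension has an analogue in graph representations. In their Lower-Bound-Lemma~I, Heldt, Knauer and Ueckerdt~\cite{HKU} charge each edge of a complete bipartite graph to the end of a segment that represents one of its two vertices. A segment pays for at most one edge, so the number of segments per vertex is at least the density of the graph.

We let the occurrences of a set in the ples play the role of its segments. One occurrence can reverse exponentially many pairs, so the pairs have to be weighted. We show that with suitable weights, of total $1$, an occurrence pays only $O(1/n)$ times the weight of its set. The weights are a form of Razborov's distribution for set disjointness~\cite{Raz}. To decide which of the two sets pays for a pair, we count the ends of certain intervals that each has passed and charge the one with fewer. This resembles the familiar rule of charging an edge to its endpoint of smaller degree~\cite{CN}.

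\subsubsection*{Our Results}

\begin{itemize}
 \item In Section~\ref{sec:lat} we prove the charging lemma and deduce $\ldim(\B_n)\geq n/6$. We also obtain $\ldim(\B_n(k,n-k))\sim k$ when $k\to\infty$ and $k=o(n)$.
 \item In Section~\ref{sec:lay} we show that, if $\ell-k=\Omega(n)$ and $k\leq m:=n-\ell$, then
 \[
  \ldim(\B_n(k,\ell))=\Theta\Big(\frac{m\log(n/m)}{\log(n/k)}\Big).
 \]
 The condition $k\leq m$ is no restriction, by symmetry. The formula interpolates between the order $n/\log n$ found by Lewis and the linear order of the whole lattice.
 \item In Section~\ref{sec:boo} we prove $\bdim(\B_n)\geq(n-1)/50$. This part is independent of the charging lemma and uses a measure from communication complexity due to Chattopadhyay, Lovett and Vinyals~\cite{CLV}. We conclude that the three parameters are within constant factors of each other on distributive lattices.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

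We write $X+i$ and $X-i$ for $X\cup\{i\}$ and $X\setminus\{i\}$. Local and Boolean dimension do not increase when we pass to a subposet, and they do not change when the order is reversed.

When we consider $\B_n(k,\ell)$ we assume $1\leq k<\ell<n$ and put $m=n-\ell$. Sets of size $k$ are \emph{small} and sets of size $\ell$ are \emph{large}. Complementation reverses the order and exchanges the roles of $k$ and $m$. A ple \emph{reverses} a pair $(A,B)$, with $A$ small and $B$ large, if it contains both sets and places $B$ below $A$. A local realizer must reverse every such pair with $A\not\subseteq B$.

Our upper bounds come from the following simple construction.

\begin{lem}\label{lem:upper}
 Let $\mathcal S$ be a family of subsets of $[n]$. Suppose that every element of $[n]$ lies in at most $x$ members of $\mathcal S$, and that every $m$-subset of $[n]$ is the union of at most $y$ members. Then $\ldim(\B_n(k,\ell))\leq\max\{kx,y\}+2$.
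\end{lem}

\begin{proof}
 Take a linear extension with all small sets below all large sets, and a second one in which the order inside each layer is reversed. It remains to reverse the pairs $(A,B)$ with $A\not\subseteq B$.

 For each large set $B$ write $[n]\setminus B$ as a union of at most $y$ members of $\mathcal S$, and say that $B$ \emph{uses} them. For each $S\in\mathcal S$ list first the large sets that use $S$ and then the small sets that meet $S$. These sets form an antichain, so the list is a ple. If $A\not\subseteq B$, then $A$ meets a member used by $B$, and the corresponding list reverses $(A,B)$. A small set occurs in at most $kx$ lists and a large set in at most $y$.
\end{proof}

\section{The Boolean lattice}\label{sec:lat}

Fix a ple $L$ of $\B_n(k,\ell)$ and denote its order by $\prec$. We associate an interval of $L$ with every $W\subseteq[n]$, by giving its two \emph{ends}:
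\begin{itemize}
 \item $\lo(W)$ is the highest small set of $L$ contained in $W$, or $-\infty$ if there is none,
 \item $\hi(W)$ is the lowest large set of $L$ containing $W$, or $+\infty$ if there is none.
\end{itemize}
Since $L$ respects inclusion, $\lo(W)\prec\hi(W)$. For a small set $A\subseteq W$ of $L$ and a large set $B\supseteq U$ of $L$ we record the neighboring ends that they have passed:
\begin{align*}
 I(A,W)&=\{j\in W \mid \lo(W-j)\prec A\},\\
 J(B,U)&=\{j\in[n]\setminus U \mid B\prec\hi(U+j)\}.
\end{align*}

\begin{lem}\label{lem:ends}
 Let $A,A'\subseteq W$ be small sets of $L$ and let $B,B'\supseteq U$ be large sets of $L$.
 \begin{enumerate}
  \item[(i)] If $A\preceq A'$, then $I(A,W)\subseteq A'$. If $B'\preceq B$, then $J(B,U)\cap B'=\emptyset$.
  \item[(ii)] If $W=U+i$ with $i\notin U$, and $B\prec A$, then $i\in I(A,W)\cap J(B,U)$.
 \end{enumerate}
\end{lem}

\begin{proof}
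 If $j\in W\setminus A'$, then $A'\subseteq W-j$. Hence $A\preceq A'\preceq\lo(W-j)$ and $j\notin I(A,W)$. Likewise, if $j\in B'\setminus U$, then $\hi(U+j)\preceq B'\preceq B$ and $j\notin J(B,U)$. This proves~(i). In~(ii) we have
 \[
  \lo(U)\prec\hi(U)\preceq B\prec A\preceq\lo(W)\prec\hi(W).
 \]
 Thus $\lo(W-i)\prec A$ and $B\prec\hi(U+i)$.
\end{proof}

Next we define the weights on pairs. Fix integers $w\geq k$ and $w'\geq m$, both at least $2$, and reals $p,q\in(0,1)$ such that
\begin{equation}\label{eq:par}
 w+w'=n+1,\qquad \frac{k-1}{w-1}\leq p,\qquad \frac{m-1}{w'-1}\leq q.
\end{equation}
Choose a $w$-set $W\subseteq[n]$ and an element $i\in W$ uniformly at random, and put $U=W-i$. Then $[n]\setminus U$ has $w'$ elements. Given $W$ and $i$, choose independently and uniformly
\begin{itemize}
 \item a small set $A$ with $i\in A\subseteq W$, and
 \item a large set $B$ with $U\subseteq B$ and $i\notin B$.
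\end{itemize}
So $[n]\setminus B$ is a uniform $m$-subset of $[n]\setminus U$ containing $i$. We always have $A\setminus B=\{i\}$. By symmetry, $i$ is uniform on $A$ given $(A,W)$, and $i$ is uniform on $[n]\setminus B$ given $(B,U)$.

Call $A$ \emph{active} if it occurs in $L$ and $i\in I(A,W)$. Call $B$ \emph{active} if it occurs in $L$ and $i\in J(B,U)$. By Lemma~\ref{lem:ends}(ii), $L$ can reverse $(A,B)$ only if both sets are active. The next lemma says that few sets pass many ends.

\begin{lem}\label{lem:tail}
 Given $W$ and $i$, for all integers $a,b\geq1$ we have
 \begin{align*}
  \Pr(A\text{ is active and }|I(A,W)|\geq a)&\leq p^{a-1},\\
  \Pr(B\text{ is active and }|J(B,U)|\geq b)&\leq q^{b-1}.
 \end{align*}
\end{lem}

\begin{proof}
 Suppose that the first event is nonempty, and let $A_0$ be the lowest set in $L$ for which it holds. By Lemma~\ref{lem:ends}(i), every set for which it holds contains $I(A_0,W)$. This set consists of $i$ and at least $a-1$ further elements of $W$. The probability that $A$ contains $a-1$ prescribed elements of $W-i$ is
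 \[
  \prod_{j=1}^{a-1}\frac{k-j}{w-j}\leq\Big(\frac{k-1}{w-1}\Big)^{a-1}\leq p^{a-1}.
 \]
 For the second event let $B_0$ be the highest set for which it holds. The complement of every such set contains $J(B_0,U)$. Now the same computation applies, with $m$ and $w'$ in place of $k$ and $w$.
\end{proof}

A \emph{charging rule} is a function $\lambda(a,b)\in[0,1]$ of two positive integers that is nonincreasing in $a$ and nondecreasing in $b$. It gives the share of a reversed pair that is paid by the small set, when the small set has passed $a$ ends and the large set has passed $b$. Let $\xi$ and $\eta$ be random positive integers with $\Pr(\xi\geq a)=p^{a-1}$ and $\Pr(\eta\geq b)=q^{b-1}$, and put
\[
 \alpha=\sup_{a\geq1}\ a\cdot\E\,\lambda(a,\eta),\qquad
 \beta=\sup_{b\geq1}\ b\cdot\E\,\big(1-\lambda(\xi,b)\big).
\]

\begin{lem}[\textbf{Lower-Bound-Lemma~I}]\label{lem:low}
 For all parameters as in~\eqref{eq:par} and every charging rule we have
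 \[
  \ldim(\B_n(k,\ell))\cdot\Big(\frac{\alpha}{k}+\frac{\beta}{m}\Big)\geq1.
 \]
\end{lem}

\begin{proof}
 Fix a ple $L$. If $L$ reverses the random pair $(A,B)$, put $a=|I(A,W)|$ and $b=|J(B,U)|$. Then let $A$ pay $\lambda(a,b)$ and let $B$ pay $1-\lambda(a,b)$. Otherwise nothing is paid. The expected total payment is the probability that $L$ reverses $(A,B)$.

 Condition on $A$, $W$ and $i$. If $A$ is not active, it pays nothing. If it is active, then $a$ is fixed, while $B$ is still distributed as in Lemma~\ref{lem:tail}. Put $\lambda(a,0)=0$. The expected payment of $A$ is at most
 \[
  \sum_{c\geq1}\big(\lambda(a,c)-\lambda(a,c-1)\big)\Pr(B\text{ is active and }|J(B,U)|\geq c).
 \]
 All differences in this sum are nonnegative. By Lemma~\ref{lem:tail} the sum is therefore at most $\E\,\lambda(a,\eta)$.

 Now condition only on $A$ and $W$, where $A$ occurs in $L$. We have $I(A,W)\subseteq A$ by Lemma~\ref{lem:ends}(i), and $i$ is uniform on $A$. So $A$ is active with probability $a/k$, and its expected payment is at most $\alpha/k$.

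 The large set is treated in the same way. Given $B$, $U$ and $i$ with $B$ active, the function $1-\lambda(\cdot,b)$ is nonnegative and nondecreasing. So $B$ pays at most $\E(1-\lambda(\xi,b))$ in expectation. Given only $B$ and $U$, where $B$ occurs in $L$, it is active with probability $b/m$. Together we obtain
 \[
  \Pr(L\text{ reverses }(A,B))\leq\frac{\alpha}{k}\Pr(A\text{ occurs in }L)+\frac{\beta}{m}\Pr(B\text{ occurs in }L).
 \]

 Sum this inequality over a local realizer in which every set occurs at most $d$ times. Since $A\not\subseteq B$, the left-hand sides add up to at least $1$. The right-hand sides add up to at most $d(\alpha/k+\beta/m)$.
\end{proof}

We first apply the lemma to two complementary layers.

\begin{thm}\label{thm:sym}
 Let $2\leq k\leq(n+3)/4$ and $p=\min\{1/2,\,2k/n\}$. Then
 \[
  \frac{k}{1+p}\leq\ldim(\B_n(k,n-k))\leq k+2.
 \]
 In particular, $\ldim(\B_n(k,n-k))\sim k$ if $k\to\infty$ and $k=o(n)$.
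\end{thm}

\begin{proof}
 The upper bound is Lemma~\ref{lem:upper} for the family of singletons.

 For the lower bound note that $m=k$. Take $w=\lfloor(n+1)/2\rfloor$, $w'=\lceil(n+1)/2\rceil$ and $q=p$. We have $w-1\geq2k-2$ and $w-1\geq(n-2)/2$. Since $2k\leq n$, we also have $(2k-2)/(n-2)\leq2k/n$. Hence~\eqref{eq:par} holds.

 Let $\lambda(a,b)$ be $1$, $1/2$ or $0$ according to whether $a<b$, $a=b$ or $a>b$. Then $\E\,\lambda(a,\eta)=p^{a-1}(1+p)/2$. As $p\leq1/2$, we have $ap^{a-1}\leq1$ for all $a\geq1$. Thus $\alpha=(1+p)/2$, and $\beta=\alpha$ by symmetry. The Lower-Bound-Lemma~I gives the claim.
\end{proof}

\begin{thm}\label{thm:main}
 For every $n\geq1$ we have $\ldim(\B_n)\geq n/6$. Hence $\ldim(\B_n)=\Theta(n)$.
\end{thm}

\begin{proof}
 For $n\leq4$ the bound is trivial. For $n\geq5$ apply Theorem~\ref{thm:sym} with $k=\lceil n/4\rceil$. It gives $\ldim(\B_n)\geq2k/3\geq n/6$.
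\end{proof}

Local dimension is subadditive under products~\cite{Kim}, so the sequence $\ldim(\B_n)/n$ converges.

\begin{quest}\label{quest:limit}
 What is $\lim_{n\to\infty}\ldim(\B_n)/n$? By Theorem~\ref{thm:main} and~\cite{HS} it is at least $1/6$ and less than $1$.
\end{quest}

\section{Two layers}\label{sec:lay}

If $k$ is much smaller than $m$, it is better to let the large set pay more often. In this section we show that the Lower-Bound-Lemma~I is then still tight up to a constant factor. The matching construction splits $[n]$ into short blocks. This device is known from coverings by complete bipartite graphs~\cite{EP}, and Lewis~\cite{Lew} used it for $k=1$.

\begin{thm}\label{thm:layers}
 Let $0<\varepsilon<1$, $\ell-k\geq\varepsilon n$ and $k\leq m=n-\ell$. Put $s=\log(n/k)/\log(n/m)$. Then
 \[
  \frac{\varepsilon}{7}\cdot\frac ms\ \leq\ \ldim(\B_n(k,\ell))\ \leq\ \frac{25}{\varepsilon}\cdot\frac ms .
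 \]
\end{thm}

\begin{proof}
 Put $u=n/m$. Then $s\geq1$ and $u^{s-1}=m/k$.

 We begin with the lower bound. Take
 \[
  w=k+\Big\lceil\frac{\ell-k}{2}\Big\rceil,\quad
  w'=m+1+\Big\lfloor\frac{\ell-k}{2}\Big\rfloor,\quad
  p=\frac{1}{1+\varepsilon/2},\quad
  q=\frac{1}{1+\varepsilon u/2}.
 \]
 We have $w+w'=n+1$, $w\geq k+\varepsilon n/2$ and $w'\geq m+\varepsilon n/2$. So $k/w\leq p$ and $m/w'\leq q$, which implies~\eqref{eq:par}. Moreover $q\leq p$ and $1/(1-p)\leq3/\varepsilon$. For every integer $j\geq1$ it follows that
 \begin{equation}\label{eq:geo}
  jq^{j-1}\leq jp^{j-1}\leq1+p+\cdots+p^{j-1}\leq3/\varepsilon.
 \end{equation}

 Let $r=\lceil2(s-1)/\varepsilon\rceil$. Bernoulli's inequality gives $u^{\varepsilon/2}\leq1+\varepsilon u/2=1/q$. Hence $q^r\leq u^{1-s}=k/m$. Let $\lambda(a,b)=1$ if $b\geq a+r$, and $\lambda(a,b)=0$ otherwise. By~\eqref{eq:geo},
 \[
  \alpha=\sup_{a\geq1}\,aq^{a+r-1}\leq\frac3\varepsilon\cdot\frac km,
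  \qquad
  \beta=\sup_{b\geq1}\,bp^{\max\{b-r,0\}}\leq r+\frac3\varepsilon .
 \]
 Therefore
 \[
  \frac\alpha k+\frac\beta m\leq\frac{r+6/\varepsilon}{m}\leq\frac{2s+5}{\varepsilon m}\leq\frac{7s}{\varepsilon m},
 \]
 and the Lower-Bound-Lemma~I applies.

 For the upper bound let $t=1+\lfloor\ln(m/k)/\ln(11u)\rfloor$, so that $(11u)^{t-1}\leq m/k$. Partition $[n]$ into at most $m/t+1$ blocks of size at most $h=\lceil tu\rceil$. Let $\mathcal S$ consist of all nonempty subsets of blocks that have at most $t$ elements. Splitting an $m$-set block by block, we write it as a union of at most $y=2m/t+1$ members of $\mathcal S$.

 An element of $[n]$ lies in at most $x=\sum_{j=0}^{t-1}\binom{h-1}{j}$ members. For $t=1$ we have $x=1$. For $t\geq2$ we have $t-1\leq h-1\leq2(t-1)u$, and so
 \[
  x\leq\Big(\frac{e(h-1)}{t-1}\Big)^{t-1}\leq(2eu)^{t-1}.
 \]
 As $t\leq2^{t-1}$ and $4e<11$, in both cases $tx\leq(11u)^{t-1}\leq m/k$. Thus $1\leq kx\leq m/t$, and Lemma~\ref{lem:upper} gives
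 \[
  \ldim(\B_n(k,\ell))\leq2m/t+3\leq5m/t.
 \]
 Finally, $m\leq(1-\varepsilon)n$ implies $\ln u\geq\varepsilon$. Hence
 \[
  s=1+\frac{\ln(m/k)}{\ln u}\leq1+t\Big(1+\frac{\ln11}{\varepsilon}\Big)\leq\frac{5t}{\varepsilon},
 \]
 which yields the upper bound.
\end{proof}

\begin{rem}
 For $k\leq n/4$ the theorem gives $\ldim(\B_n(k,\lfloor n/2\rfloor))=\Theta(n/\log(n/k))$. So a linear lower bound cannot be obtained by comparing the middle layer with the singletons, or with any layer of height $o(n)$.
\end{rem}

\begin{quest}\label{quest:close}
 What is the order of $\ldim(\B_n(k,\ell))$ when $\ell-k=o(n)$?
\end{quest}

\section{Boolean dimension}\label{sec:boo}

Let $S$ and $T$ be disjoint finite sets whose elements carry positive weights. A \emph{rectangle} is a set $S'\times T'$ with $S'\subseteq S$ and $T'\subseteq T$. Its \emph{area} is the total weight of $S'$ times the total weight of $T'$. It is \emph{uniform} for a linear order on $S\cup T$ if $S'$ lies entirely below or entirely above $T'$.

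Chattopadhyay, Lovett and Vinyals~\cite{CLV} bound the power of comparison queries in communication protocols by summing a fixed power of the areas of rectangles. The next lemma is a weighted form of their argument, with explicit constants. We fix $\theta=21/40$.

\begin{lem}[\textbf{Lower-Bound-Lemma~II}]\label{lem:cut}
 For every linear order on $S\cup T$ the set $S\times T$ has a partition into uniform rectangles $R$ with
 \[
  \sum_R\area(R)^\theta\leq41\cdot\area(S\times T)^\theta.
 \]
\end{lem}

\begin{proof}
 We use induction on $|S|+|T|$. There is nothing to prove if $S$ or $T$ is empty. Otherwise scale the weights so that $S$ and $T$ have weight $1$ each. Choose $z\in S\cup T$ such that the elements below $z$ have total weight at most $1$, and so do the elements above $z$. By symmetry assume $z\in S$. Let $S_1,T_1$ be the parts of $S,T$ below $z$, and let $S_2,T_2$ be the parts above $z$.

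 The rectangles $(S_1+z)\times T_2$ and $(S_2+z)\times T_1$ are uniform. Their areas add up to at most $1$. By concavity they contribute at most $2^{1-\theta}<1.39$ to the sum.

 What remains of $S\times T$ are the rectangles $S_1\times T_1$ and $S_2\times T_2$. In each of them the two side weights add up to at most $1$, so each has area at most $1/4$. By induction they can be partitioned with a total contribution of at most $2\cdot41\cdot4^{-\theta}=41\cdot2^{-1/20}<39.61$.
\end{proof}

\begin{thm}\label{thm:bdim}
 For every $n\geq1$ we have $\bdim(\B_n)\geq(n-1)/50$. Hence $\bdim(\B_n)=\Theta(n)$.
\end{thm}

\begin{proof}
 Put $N=n-1$ and fix $d=\bdim(\B_n)$ linear orders as in the definition. Let $S$ consist of the subsets of $[n]$ that avoid $n$, and let $T$ consist of those that contain $n$. We weight $S$ by the distribution in which each element of $[N]$ is present independently with probability $1/3$. We weight $T$ likewise, with probability $2/3$. The pairs $(A,B)\in S\times T$ with $A\subseteq B$ have total weight $(8/9)^N$.

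 Apply Lemma~\ref{lem:cut} to $S\times T$ and the first order. Then apply it to each resulting rectangle and the second order, and so on. We obtain a partition of $S\times T$ into rectangles that are uniform for all $d$ orders and satisfy $\sum_R\area(R)^\theta\leq41^d$. In each of these rectangles either all pairs are inclusions or none is. Let $\mathcal R$ be the set of nonempty rectangles of the first kind.

 Consider $S'\times T'\in\mathcal R$ and let $W\subseteq[N]$ be the union of the sets in $S'$. All sets in $S'$ lie in $W$ and all sets in $T'$ contain $W$. So the area is at most $(2/3)^{N-|W|}(2/3)^{|W|}=(2/3)^N$. It follows that
 \[
  \Big(\frac89\Big)^N=\sum_{R\in\mathcal R}\area(R)
  \leq\Big(\frac23\Big)^{(1-\theta)N}\sum_{R\in\mathcal R}\area(R)^\theta
  \leq\Big(\frac23\Big)^{19N/40}41^d .
 \]
 Now $\ln\frac89+\frac{19}{40}\ln\frac32>0.0748$ and $\ln41<3.72$. Hence $d\geq N/50$.
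\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:bdim} carry over to all distributive lattices.

\begin{cor}\label{cor:dist}
 If $D$ is a finite distributive lattice of dimension $n$, then
 \[
  \frac n6\leq\ldim(D)\leq n\qquad\text{and}\qquad\frac{n-1}{50}\leq\bdim(D)\leq n.
 \]
\end{cor}

\begin{proof}
 We may assume that $D$ has at least two elements. It is isomorphic to the lattice of down-sets of its poset $Q$ of join-irreducible elements. By a theorem of Dilworth~\cite{Dil}, its dimension equals the width of $Q$. So $Q$ has an antichain with $n$ elements. The down-sets generated by the subsets of this antichain form a subposet isomorphic to $\B_n$.
\end{proof}

\section{Open Problems}\label{sec:ope}

We have determined orders of growth, but in most cases not the leading constants. The following points remain open.
\begin{itemize}
 \item The limit of $\ldim(\B_n)/n$ is unknown (Question~\ref{quest:limit}). Our bound uses each set on only one side of a reversed pair. In the whole lattice most sets have to serve on both sides, which may allow an improvement.
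 \item Theorem~\ref{thm:layers} is tight only for layers at linear distance (Question~\ref{quest:close}).
 \item For Boolean dimension the constant lies between $1/50$ and $5/6$. The proof of Theorem~\ref{thm:bdim} would also work if each rectangle could choose its next order freely, so it does not exploit that the orders are fixed in advance.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Bri} M.~Bria\'nski, J.~Hodor, H.~La, P.~Micek and K.~Rzepka, \emph{Boolean dimension of a Boolean lattice}, Order 42 (2025).

\bibitem{CLV} A.~Chattopadhyay, S.~Lovett and M.~Vinyals, \emph{Equality alone does not simulate randomness}, 34th Computational Complexity Conference, 2019.

\bibitem{CN} N.~Chiba and T.~Nishizeki, \emph{Arboricity and subgraph listing algorithms}, SIAM J. Comput. 14 (1985), 210--223.

\bibitem{Dam} G.~Dam\'asdi, S.~Felsner, A.~Gir\~ao, B.~Keszegh, D.~Lewis, D.~T.~Nagy and T.~Ueckerdt, \emph{On covering numbers, Young diagrams, and the local dimension of posets}, SIAM J. Discrete Math. 35 (2021), 915--927.

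\bibitem{Dil} R.~P.~Dilworth, \emph{A decomposition theorem for partially ordered sets}, Ann. of Math. 51 (1950), 161--166.

\bibitem{DM} B.~Dushnik and E.~W.~Miller, \emph{Partially ordered sets}, Amer. J. Math. 63 (1941), 600--610.

\bibitem{EP} P.~Erd\H{o}s and L.~Pyber, \emph{Covering a graph by complete bipartite graphs}, Discrete Math. 170 (1997), 249--251.

\bibitem{GNT} G.~Gambosi, J.~Ne\v{s}et\v{r}il and M.~Talamo, \emph{On locally presented posets}, Theoret. Comput. Sci. 70 (1990), 251--260.

\bibitem{HKU} D.~Heldt, K.~Knauer and T.~Ueckerdt, \emph{Edge-intersection graphs of grid paths: the bend-number}, Discrete Appl. Math. 167 (2014), 144--162; arXiv:1009.2861.

\bibitem{HS} J.~Hodor and J.~Sordyl, \emph{Local dimension of a Boolean lattice}, preprint, 2025.

\bibitem{Kim} J.~Kim, R.~R.~Martin, T.~Masa\v{r}\'{\i}k, W.~Shull, H.~C.~Smith, A.~Uzzell and Z.~Wang, \emph{On difference graphs and the local dimension of posets}, European J. Combin. 86 (2020), 103074.

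\bibitem{KU} K.~Knauer and T.~Ueckerdt, \emph{Three ways to cover a graph}, Discrete Math. 339 (2016), 745--758.

\bibitem{Lew} D.~Lewis, \emph{The local dimension of suborders of the Boolean lattice}, preprint, 2020.

\bibitem{NP} J.~Ne\v{s}et\v{r}il and P.~Pudl\'ak, \emph{A note on Boolean dimension of posets}, in: Irregularities of Partitions, Springer, 1989, 137--140.

\bibitem{Raz} A.~A.~Razborov, \emph{On the distributional complexity of disjointness}, Theoret. Comput. Sci. 106 (1992), 385--390.

\bibitem{TW} W.~T.~Trotter and B.~Walczak, \emph{Boolean dimension and local dimension}, Electron. Notes Discrete Math. 61 (2017), 1047--1053.

\bibitem{Uec} T.~Ueckerdt, proposal at the Order \& Geometry Workshop, 2016.

\end{thebibliography}

\end{document}
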